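\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Fam}{\mathrm{Fam}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\All}{\mathsf{All}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\with}{\mathbin{\&}}

\begin{document}
\title{\textbf{Kripke Semantics and Conservativity\\ for Linear Dependent Types}}
\author{Claude}
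\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
V\'ak\'ar's intuitionistic linear dependent type theory (ILDTT) is known to be complete for indexed symmetric monoidal categories with comprehension. We show that one concrete class of models suffices: families with values in a monoidal closed category, formed in presheaves on a poset. Every theory has a single such model that is bijective on terms. We also determine when the optional type formers are conservative. The whole calculus adds neither terms nor equations to any theory in a fragment if and only if that fragment omits identity types or contains $\Sigma$- or $\Pi$-types. In the remaining fragments even provability is not conserved, and we identify the one missing rule. Finally, we determine the fragments whose models can always be extended with additive $\Sigma$- and identity types.
\end{abstract}

\noindent\textbf{Disclaimer and Acknowledgements}\\
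The calculus, its categorical models and the families construction are due to V\'ak\'ar \cite{V14,V15}. Several methods used here are borrowed. We complete monoidal categories by Day's convolution and reflection theorems \cite{Day70,Day72}. The passage to posets uses a theorem of Butz and Moerdijk \cite{BM}, as Awodey and Rabe did for Martin-L\"of type theory \cite{AR}. Conservativity by gluing goes back to Lafont \cite{Laf}, and our version draws on \cite{KHS,Ste}. Our treatment of equality is guided by Hofmann's conservativity theorem \cite{Hof95,KL}, by Brown's categories of fibrant objects \cite{Bro}, and by central idempotents \cite{BH}. To our knowledge, the following are new.
\begin{enumerate}
\item A characterisation of the models of ILDTT that embed in a model with all type formers, and their representation by families over a poset (Theorem \ref{thm:rep}).
\item Full completeness for these families, and the exact list of fragments over which ILDTT is conservative (Theorem \ref{thm:main}).
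\item The exact list of fragments compatible with additive $\Sigma$- and $\Id$-types (Theorem \ref{thm:add}).
\end{enumerate}

\tableofcontents

\section*{Introduction}
A completeness theorem is most informative when its models are concrete. For extensional Martin-L\"of type theory, the step from abstract to concrete models was taken by Awodey and Rabe \cite{AR}, who showed that sets indexed over posets suffice. For linear type theories without dependency, embeddings into presheaves combined with gluing show that adding connectives creates no new proofs of old sequents; see Hasegawa \cite{Has} and Shulman \cite{Shu}.

ILDTT combines these two traditions. The main theorem of \cite{V14,V15} says that it is sound and complete for strict indexed symmetric monoidal categories with comprehension, with each type former corresponding to a universal property. The model that witnesses completeness is the syntax itself, one for each choice of type formers. So the theorem does not say whether a concrete class of models is complete, or whether a larger choice of type formers proves more about a smaller one. Later work has supplied further models, in coherence spaces \cite{V17} and, for related two-level calculi, in diagrams over groupoids \cite{Lun} and in assemblies \cite{SW}. We know of no answer there to either question.

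We answer both. Section \ref{sec:prelim} fixes definitions, and section \ref{sec:results} states the results. Section \ref{sec:id} develops the theory of linear identity types, which are the main obstacle. Section \ref{sec:sem} proves the positive results. Section \ref{sec:counter} gives the countermodels showing that they are sharp.

\section{Preliminaries}\label{sec:prelim}
We work classically, with Grothendieck universes. \emph{Small} refers to a fixed universe.

\subsection{Models and Theories}
A \emph{model} is a strict indexed symmetric monoidal category with comprehension, as in \cite{V14}. It consists of a category $\C$ with terminal object $1$, a functor $\Lc$ from $\C^{op}$ to symmetric monoidal categories, and projections $\Delta.A\to\Delta$ representing $f\mapsto\Lc(\mathrm{dom}f)(I,A\{f\})$. Replacing objects by lists of objects, we may assume that substitution preserves $I$ and $\otimes$ strictly. A model is \emph{contextual} if every context is isomorphic to some $1.A_1\cdots A_n$; these are the contexts that the syntax can name.

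A \emph{term} of $A$ is a morphism $I\to A$. A \emph{scalar} is a term of $I$, the identity scalar is $1$, and $s\cdot u$ means $s\otimes u$. We use variables for dependency, and suppress weakenings and canonical isomorphisms.

As in the main theorem of \cite{V14}, $I$ and $\otimes$ are always present. A \emph{fragment} is a subset $S$ of
\[\All=\{\multimap,\top,\with,\Pi,0,\oplus,{!},\Sigma,\Id\}.\]
An \emph{$S$-model} has the type formers in $S$, with their universal properties preserved by substitution. Thus $\multimap$ is the internal hom, $\top$ and $\with$ are products, and $0$ and $\oplus$ are coproducts preserved by $\otimes$. Further,
\[\Lc(\Delta)(\Xi,\Pi_AB)\cong\Lc(\Delta.A)(\Xi,B),\qquad \Lc(\Delta)(\Xi\otimes\Sigma_AB,C)\cong\Lc(\Delta.A)(\Xi\otimes B,C),\]
and $!A$ has the universal property of $\Sigma_AI$. For identity types, putting $y'=y$ and precomposing with $\refl$ is a bijection
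\begin{equation}\tag{Id}
\Lc(\Delta,y,y':A)\big(\Id(y,y')\otimes\Xi(y),\,C(y,y')\big)\;\cong\;\Lc(\Delta,y:A)\big(\Xi(y),\,C(y,y)\big).
\end{equation}
These properties express the rules of \cite{V14}, including its uniqueness rules and commuting conversions. An $S$-model is \emph{split} if its type formers are chosen strictly stable under substitution.

An \emph{$S$-morphism} consists of a functor between the bases and a pseudonatural family of strong symmetric monoidal functors between the fibres. It must preserve $1$, comprehension and the type formers of $S$ up to the canonical isomorphisms. It is \emph{strict} if all these isomorphisms are identities. It is an \emph{embedding} if it is full and faithful on the base and on every fibre.

An \emph{$S$-theory} $T$ is a small well-ordered list of type constants, term constants and equations between terms, each formed from the earlier ones. Its term model $\Syn_S(T)$ is small, contextual and split. The syntax--semantics correspondence of \cite{V14} identifies interpretations of $T$ in a split $S$-model with strict $S$-morphisms out of $\Syn_S(T)$. We call this \emph{initiality}.

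\subsection{Families in Presheaves}
Let $\D$ be a small category. We use the internal language of presheaves on $\D$, with the universe of small presheaves of \cite{HS}. Let $\V$ be an internal, locally small, symmetric monoidal closed category with small products and coproducts, and put $|F|=\V(I,F)$.

The model $\Fam(\V)$ has small presheaves as contexts. Its fibre $\V(X)$ consists of the $X$-indexed families in $\V$, and $X.F=\sum_{x\in X}|F_x|$. The propositional connectives are pointwise, and
\[\Pi_FG=\prod_{t\in|F|}G_t,\qquad\Sigma_FG=\coprod_{t\in|F|}G_t,\qquad !F=\coprod_{|F|}I,\qquad\Id(t,t')=\coprod_{t=t'}I.\]
This is a split $\All$-model. We call it a \emph{Kripke families model} when $\D$ is a poset. The one-point poset gives the families models of \cite{V14}.

\section{Completeness for Families?}\label{sec:results}
One would hope that every model embeds in a families model. The natural attempt is Day convolution in presheaves on $\C$, but this fails for identity types. ILDTT has no equality reflection, so two terms may be unequal after every substitution although their identity type is not initial. Presheaves on $\C$ therefore give the coproduct $\coprod_{a=a'}I$ the wrong index set.

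There is also a real obstruction. Let $a$ be a term of $A$, let $\Theta(y)$ be a telescope over $\Delta,y:A$, and let $\Xi,C$ be types over $\Delta,y,\Theta(y)$. Consider the condition that restriction to $y=a$ and $\refl$ is always a bijection
\begin{equation}\tag{J}
\Lc(\Delta,y,\Theta(y))\big(\Id(a,y)\otimes\Xi,\,C\big)\;\cong\;\Lc(\Delta,\Theta(a))\big(\Xi[a/y],\,C[a/y]\big).
\end{equation}
This is a linear form of identity elimination with parameters (compare \cite{GG}). It turns out to be the only obstruction.

\begin{theorem}[Representation]\label{thm:rep}
For a small contextual $S$-model $\Lc$, the following are equivalent.
\begin{enumerate}
\item $\Lc$ embeds in a Kripke families model.
\item $\Lc$ embeds in some $\All$-model.
\item $\Id\notin S$, or $\Lc$ satisfies \textup{(J)}.
\end{enumerate}
They always hold if $\Sigma\in S$ or $\Pi\in S$.
\end{theorem}

\begin{theorem}[Full Completeness and Conservativity]\label{thm:main}
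For a fragment $S$, the following are equivalent.
\begin{enumerate}
\item $\Id\notin S$, or $\Sigma\in S$, or $\Pi\in S$.
\item Every $S$-theory has an interpretation in a Kripke families model such that, for all $\Delta;\Xi$ and $A$, the terms $\Delta;\Xi\vdash a:A$ modulo judgemental equality correspond bijectively to the morphisms between the denotations of $\Xi$ and $A$.
\item For every $S$-theory $T$, the morphism $\Syn_S(T)\to\Syn_{\All}(T)$ is full and faithful on every fibre.
\end{enumerate}
If \textup{(J)} is added to the rules for $\Id$, then 2 and 3 hold for every $S$.
\end{theorem}

Condition 3 says that a term of the whole calculus whose context and type lie in $S$ equals a term of $S$, unique up to equality in $S$. Condition 1 holds for $448$ of the $512$ fragments, including the whole calculus.

V\'ak\'ar also asks about additive connectives and about indexing over the co-Kleisli category of $!$ \cite{V14}. A model has \emph{additive $\Sigma$- and $\Id$-types} if every composite projection $\Delta.A.B\to\Delta$ and every diagonal $\Delta.A\to\Delta.A.A$ is isomorphic, over its codomain, to the projection of a single type.

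\begin{theorem}[Additive Type Formers]\label{thm:add}
Every small contextual $S$-model embeds in an $\All$-model with additive $\Sigma$- and $\Id$-types if and only if $S\subseteq\{\multimap,\top,\with,\Pi\}$. In that case the base of the larger model can be taken to be, up to equivalence, the co-Kleisli category of $!$ on its closed types.
\end{theorem}

\section{Identity Types of ILDTT}\label{sec:id}
Fix a model with $\Id$-types. By (Id), each identity type $E$ is a cocommutative comonoid. Its counit $w:E\to I$ sends $\refl$ to $1$, and its comultiplication $c$ sends $\refl$ to $\refl\otimes\refl$. Also by (Id), if $u(y):\Xi\to C$ and neither $\Xi$ nor $C$ depends on $y$, then
\begin{equation}\label{eq:leibniz}
w\otimes u(a)=w\otimes u(a')\;:\;\Id(a,a')\otimes\Xi\to C.
\end{equation}
For a term $q$ of an identity type, put
\[\bar q=w\circ q,\qquad U(q)=\Id_I(\bar q,1).\]
Terms of linear identity types can be degenerate: in families of vector spaces, every identity type has a zero term. The hypothesis $U(q)$ says that $q$ is a genuine witness.

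Write (J$_0$) for the case of (J) in which $\Xi$ and $C$ do not depend on $\Theta$.

\begin{lemma}[Based Elimination]\label{lem:based}\leavevmode
\begin{enumerate}
\item There is an isomorphism $\tau:\Id(y,y')\otimes\Xi(y)\to\Id(y,y')\otimes\Xi(y')$ that is the identity at $\refl$. We call $\tr=(w\otimes\id)\circ\tau$ transport.
\item \textup{(J)} holds when $\Theta$ is empty.
\item \textup{(J$_0$)} holds if the model has $\Sigma$-types or $\Pi$-types.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By (Id), the morphism $\Id(y,y')\to\Id(y',y)$ fixing $\refl$ is invertible. So (Id) also holds with $\Xi(y')$ in place of $\Xi(y)$. The two forms define $\tau$ and a morphism in the other direction, and show that both composites are identities.

2. Using $\tau$, assume that $\Xi$ does not depend on $y$. Restriction has the section $v\mapsto\tr\circ(\id\otimes v)$. Given $u(y):\Id(a,y)\otimes\Xi\to C(y)$, (Id) shows that
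\[\tr\circ(\id\otimes u(y))=u(y')\circ(\tr\otimes\id)\;:\;\Id(y,y')\otimes\Id(a,y)\otimes\Xi\to C(y').\]
Put $y=a$ and insert $\refl$ in the second factor. The endomorphism $\tr\circ(\id\otimes\refl)$ of $\Id(a,y')$ is the identity, by (Id) with $a$ regarded as a variable. So $u$ is recovered from its restriction.

3. Absorb $\Theta$ into the source using $\Sigma$, or into the target using $\Pi$, and apply 2.
\end{proof}

An \emph{idempotent} is a morphism $w:E\to I$ such that $w\otimes\id$ and $\id\otimes w:E\otimes E\to E$ are equal and invertible. We recall the elementary facts \cite{BH}. Idempotents are closed under $\otimes$ and substitution. Between two of them there is at most one morphism $E'\to E$ commuting with $w$. If this \emph{comparison} exists we write $E'\le E$, and then $\id\otimes w:E'\otimes E\to E'$ is invertible. The meet for $\le$ is $\otimes$.

\begin{lemma}[Uniqueness of Identity Proofs]\label{lem:uip}
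Assume \textup{(J$_0$)}. Then $\refl\circ w$ is the identity of $\Id(a,a)$, and every identity type is an idempotent.
\end{lemma}
\begin{proof}
Put $E(y)=\Id(a,y)$ and $\Theta(y)=(q:E(y),\,r:U(q))$. Precomposing \eqref{eq:leibniz} with $q$ gives $\bar q\cdot a=\bar q\cdot y$. Transport in a scalar variable $s$ gives
\[g:\Id(s,1)\otimes\Id(s\cdot a,s\cdot y)\to E(y).\]
At $s=\bar q$ the second factor has the term $\refl$. So $k=g\circ(r\otimes\refl)$ is a term of $E(y)$ over $\Delta,y,\Theta(y)$.

When $y=a$, applying (Id) to the scalar variables gives $g\circ(\id\otimes\refl)=\refl\circ w$, so $k=\bar r\cdot\refl$. Hence the endomorphisms $\bar r\cdot\id$ and $k\circ w$ of $E(y)$ agree at $\refl$. By (J$_0$) they are equal. Substituting $(a,\refl,\refl)$ for $(y,q,r)$ gives $\id=\refl\circ w$.

It remains to show that $w\otimes\id=\id\otimes w$ and $c\circ(w\otimes\id)=\id$ on $E(y)\otimes E(y)$. By Lemma \ref{lem:based}.2 we may check these at $y=a$ with $\refl$ in the first factor. There both follow from $\id=\refl\circ w$.
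\end{proof}

Assume (J$_0$) for the rest of this section. For an idempotent $E$, write $b\approx_Eb'$ if $E\le\Id(b,b')$. By (Id), transport in a family $P(y)$ of identity types commutes with the counits, so $\Id(b,b')\otimes P(b)\le P(b')$. It follows that $\approx_E$ is an equivalence relation, and that $b\approx_Eb'$ implies $t(b)\approx_Et(b')$ for any term $t(y)$ of a type not depending on $y$.

For terms $q,q'$ of the same identity type $E$, we have
\begin{equation}\label{eq:witness}
U(q)\le E,\qquad U(q)\otimes U(q')\le\Id(q,q').
\end{equation}
The first comparison is $w\otimes q$, which commutes with the counits by \eqref{eq:leibniz}. For the second, idempotence gives $\bar q'\cdot q=\bar q\cdot q'$. So under $U(q)\otimes U(q')$ we have $q\approx\bar q'\cdot q=\bar q\cdot q'\approx q'$.

\begin{lemma}[Adding a Witness]\label{lem:witness}
For $E=\Id(a,a')$ and $\Xi,C$ over $\Delta$, precomposition with the comparison $U(q)\to E$ is a bijection
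\[\Phi:\Lc(\Delta)(E\otimes\Xi,C)\to\Lc(\Delta,q:E)(U(q)\otimes\Xi,C).\]
\end{lemma}
\begin{proof}
Again let $\Theta(y)=(q:\Id(a,y),\,r:U(q))$. Given $v(q)$ on the right, (J$_0$) based at $a'$ yields a unique
\[\tilde v(y,q,r):\Id(a',y)\otimes\Xi\to C\]
that restricts to $v(q)\circ(r\otimes\id)$. Define $\Psi(v)=\tilde v(a,\refl,\refl)$, identifying $\Id(a',a)$ with $E$.

Suppose $v=\Phi(u)$. Then $v(q)\circ(r\otimes\id)=\bar r\cdot u\circ(q\otimes\id)$. Let $m:\Id(a,y)\otimes\Id(a',y)\to E$ be the comparison. Uniqueness gives $\tilde v=\bar r\cdot u\circ\big((m\circ(q\otimes\id))\otimes\id\big)$. At $(a,\refl,\refl)$ the morphism $m\circ(q\otimes\id)$ is a comparison. Hence $\Psi\Phi(u)=u$.

For the other composite, add a variable $q_0:E$ to $\Delta$. We claim that
\[w\otimes v(q)=v(q_0)\otimes w\;:\;U(q_0)\otimes U(q)\otimes\Xi\to C.\]
After tensoring with the counit of $\Id(q_0,q)$, this follows from Lemma \ref{lem:based}.2 and the idempotence of $U(q_0)$. That extra factor can be cancelled by \eqref{eq:witness}, which proves the claim.

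Precomposing the claim with $r$ shows that the two morphisms
\[w\otimes\tilde v(y,q,r),\quad \bar r\cdot(w\otimes v(q_0))\;:\;\Id(a',y)\otimes U(q_0)\otimes\Xi\to C\]
agree at $y=a'$ and $\refl$. Here the first discards $U(q_0)$ and the second discards $\Id(a',y)$. By (J$_0$) they are equal. Substitute $(a,\refl,\refl)$ and precompose with $U(q_0)\cong E\otimes U(q_0)$ to obtain $\Phi\Psi(v)=v$.
\end{proof}

\section{Semantics in Families}\label{sec:sem}

\subsection{Completing an Internal Monoidal Category}
Let $\LL$ be a small symmetric monoidal category internal to presheaves on $\D$, with internal Yoneda embedding $\yo$. An $X$-indexed family of internal presheaves on $\LL$ is an ordinary presheaf on the following category $\int_X\LL$. Its objects are triples $(d,x,\Xi)$ with $x\in X(d)$ and $\Xi\in\LL(d)$. A morphism $(d',x',\Xi')\to(d,x,\Xi)$ is a map $f:d'\to d$ with $x'=xf$, together with a morphism $\Xi'\to\Xi\{f\}$.

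Let $\K$ be a small internal family of morphisms between presheaves on $\LL$. Call a presheaf \emph{continuous} if it is internally orthogonal to the Day tensor $\yo\Xi\otimes k$ for all $\Xi$ and all $k\in\K$.

\begin{lemma}[Completion]\label{lem:day}
Suppose that all representables are continuous. Then the continuous presheaves form an internal symmetric monoidal closed category $\V$ with small products and coproducts. Products are computed as in presheaves. The functor $\yo:\LL\to\V$ is full, faithful and strong monoidal, and preserves existing products and internal homs. If $\coprod_i\yo B_i\to\yo P$ belongs to $\K$, then $\yo P$ is the coproduct of the $\yo B_i$ in $\V$.
\end{lemma}
\begin{proof}
Continuous presheaves are closed under limits and under $[\yo\Xi,-]$, hence under every Day hom $[G,-]$.

Externally, $\V(X)$ is a small-orthogonality class in presheaves on $\int_X\LL$, so it is reflective \cite[1.39]{AdR}. Reindexing along $X'\to X$ preserves continuity. So does its right adjoint, which is an internal product. Hence reflections commute with reindexing up to canonical isomorphism.

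We make this strict as in \cite{Hof94}. Choose a reflection $RG$ for every family $G$ over every representable presheaf on $\D$. Put $G^\sharp(d',f,\Xi)=R(f^*G)(d',\id,\Xi)$, with restriction maps given by the canonical isomorphisms. Then $G\mapsto G^\sharp$ is a strictly natural reflection, and so an internal left adjoint.

Day's theorems \cite{Day70,Day72} are constructive. They say that presheaves on $\LL$ are symmetric monoidal closed with $\yo$ strong monoidal, and that a reflective subcategory closed under all $[G,-]$ is symmetric monoidal closed with strong monoidal reflector. Coproducts in $\V$ are obtained by reflection. The remaining claims follow from the Yoneda lemma and the definition of continuity.
\end{proof}

\subsection{Contexts with Equality Hypotheses}\label{sec:stages}
Let $\Lc$ be a small contextual $S$-model. We assume:
\begin{quote}
(H) wherever $\Id$ exists, either $\Sigma$ exists, or $\Pi$ exists, or (J) holds.
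\end{quote}
In each case (J$_0$) holds, so section \ref{sec:id} applies.

For use in section \ref{sec:cons} we allow one generalisation. There may be a subterminal context $o$, and we write $O$ for the class of contexts that map to it. We require that $\Delta.A\in O$ only if $\Delta\in O$, that all nine type formers exist over $O$, and that every context is an iterated extension of $1$ or of $o$. Our embedding will preserve each type former wherever it exists. For Theorem \ref{thm:rep}, there is no $o$ and $O$ is empty.

A \emph{stage} $d=(\Delta;E)$ is a context with a finite list $E$ of identity types over it. The list is empty if $\Id$ does not exist over $\Delta$. We identify the list with its tensor product, an idempotent. A morphism $(\Delta';E')\to(\Delta;E)$ is a map $f:\Delta'\to\Delta$ with $E'\le E\{f\}$. Let $\D$ be the category of stages.

Let $\LL(\Delta;E)$ have the objects of $\Lc(\Delta)$, with
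\[\LL(\Delta;E)(B,C)=\Lc(\Delta)(E\otimes B,C).\]
Composition and tensor use the comultiplication of $E$. Restriction uses substitution and comparisons, and is strictly functorial because comparisons are unique. Thus $\LL$ is an internal symmetric monoidal category. We call the elements of $\LL(d)(I,A)$ \emph{partial terms}. Those of the form $w\otimes a$, for a term $a$, are \emph{total}.

A \emph{cover} is, up to isomorphism, a finite composite of projections of the following two kinds:
\begin{align*}
(\Delta,y:A;\;E,\Id(a,y))&\to(\Delta;E)&&\text{(singleton covers),}\\
(\Delta,q:E_0;\;E,U(q))&\to(\Delta;E)&&\text{(witness covers, for an identity type $E_0\ge E$).}
\end{align*}
A cover has a pullback along every morphism, and this is again a cover. A \emph{weak equivalence} is a morphism $g:d_1\to d_2$ with $\omega_2g=\omega_1$ for some covers $\omega_i:d_i\to d$. Covers and their sections are weak equivalences. Weak equivalences are stable under pullback along covers of $d_2$, and under base change along any morphism into $d$.

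\begin{lemma}[Stages]\label{lem:stages}\leavevmode
\begin{enumerate}
\item Restriction along a weak equivalence is full and faithful on $\LL$.
\item Every partial term becomes total on some cover.
\item If $\Id$ exists at $(\Delta;E)$, then $w\otimes b=w\otimes b'$ at this stage if and only if $b\approx_Eb'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim 1 holds for singleton covers by Lemma \ref{lem:based}.2. It holds for witness covers by Lemma \ref{lem:witness} and $E\cong E_0\otimes E$. So it holds for all covers.

For 2 and 3, let $E=(E_1,\dots,E_n)$, and let $d'$ be the cover that adds witnesses $q_i:E_i$. On $d'$, a partial term $t$ restricts to the total term given by $t\circ(q_1\otimes\dots\otimes q_n)$, by \eqref{eq:witness}. This proves 2.

If $w\otimes b=w\otimes b'$, then $s\cdot b=s\cdot b'$ for $s=\bar q_1\cdots\bar q_n$. On $d'$ we have $s\approx1$, so $b\approx b'$. The comparison is a partial term of $\Id(b,b')$ on $d'$. By claim 1 for covers it descends to $(\Delta;E)$, where it still commutes with the counits. The converse is \eqref{eq:leibniz}. This proves 3.

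It remains to prove 1 for an arbitrary weak equivalence $g:d_1\to d_2$ over $d$.

\emph{Suppose that $\Sigma$ or $\Pi$ exists.} We show that, on some cover of $d_2$, any given type over $d_2$ is a retract of a type coming from $d$. By induction and pullback, it suffices to treat a single projection. For a singleton cover, $C(y)\cong C(a)$ by $\tau$.

For a witness cover and a type $C(q)$, pass to the further witness cover that adds $r:U(q)$. Let $C'$ be
\[\Pi_{q':E_0}\Pi_{r':U(q')}C(q')\qquad\text{or}\qquad\Sigma_{q':E_0}\Sigma_{r':U(q')}C(q').\]
By \eqref{eq:witness}, the variable $r'$ and the hypothesis $U(q)$ give a partial term of $\Id(q,q')$. Transport along it induces $C(q)\to C'$ in the first case and $C'\to C(q)$ in the second. Compose with the projection, respectively injection, at $(q,r)$. The composite is transport along a partial term of $\Id(q,q)$ whose counit is $\bar r\approx1$. By Lemma \ref{lem:uip} this partial term is $\refl$, so the composite is the identity.

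Now take two types over $d_2$. Since claim 1 holds for covers, we may pull $g$ back along a cover on which both are retracts of types from $d$. For types from $d$, restriction along $g$ is bijective because $\omega_2g=\omega_1$. A retract of a bijection is a bijection.

\emph{Suppose that \textup{(J)} holds.} As $g$ factors through $d_1\times_dd_2$, it suffices to treat a section of a cover. We use induction on the number of projections. The section provides a term $b$ for the first variable $y$. Given the other hypotheses, the first new hypothesis is equivalent to $\Id(b,y)$; for a witness cover this uses \eqref{eq:witness} and transport. So the section factors as a section of a shorter cover, followed by a map
\[(\Delta,\Theta(b);\,E'[b/y])\to(\Delta,y,\Theta(y);\,\Id(b,y),E').\]
Restriction along this map is bijective by (J).
\end{proof}

We now choose $\K$. It consists of the following morphisms, at every stage where they make sense.
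\begin{enumerate}
\item[(i)] The morphisms $\coprod_i\yo B_i\to\yo P$ given by the coproduct cocones for $0$ and $\oplus$.
\item[(ii)] The same for $\Sigma_AB$ and $!A$, with index family $(\Delta.A;E)\to(\Delta;E)$.
\item[(iii)] The morphism $\coprod\yo I\to\yo\,\Id(a,a')$, with index family the subobject $(\Delta;E,\Id(a,a'))$ of $(\Delta;E)$. It is given by the comparison.
\item[(iv)] For a weak equivalence $g:d_1\to d_2$ over $d$ and $\Xi\in\LL(d_2)$, the morphism $\coprod_{d_1\to d}\yo\Xi\{g\}\to\coprod_{d_2\to d}\yo\Xi$.
\end{enumerate}
Representables are continuous. For (i) and (ii) this is the universal property in $\Lc$, for (iii) it is the definition of $\LL$, and for (iv) it is Lemma \ref{lem:stages}.1. Let $\V$ be the category given by Lemma \ref{lem:day}. The types $\top$, $\with$, $\multimap$ and $\Pi$ also keep their universal properties in $\LL$, with $\Pi$ indexed as in (ii), so $\yo$ preserves them.

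\subsection{The Embedding}
Write $h_\Delta$ for the presheaf represented by the stage $(\Delta;\,)$. A type $A$ over $\Delta$ gives $\yo A\in\V(h_\Delta)$. This does not yet preserve comprehension, since $h_{\Delta.A}$ classifies terms while $h_\Delta.\yo A$ classifies partial terms. We correct the base.

Call a presheaf $X$ on $\D$ \emph{local} if it inverts covers. It then inverts all weak equivalences. For any $X$, let $\Inv(X)$ be the category of presheaves $F$ on $\int_X\LL$ such that
\[F(d_2,x,\Xi)\to F(d_1,xg,\Xi\{g\})\]
is bijective for every weak equivalence $g$, every $x\in X(d_2)$ and every $\Xi\in\LL(d_2)$. Each $\yo A$ lies in $\Inv(h_\Delta)$ by Lemma \ref{lem:stages}.1.

Continuity with respect to (iv) is the same condition for those $x$ that come from $d$. So for local $X$ the two conditions coincide, and $\V(X)\subseteq\Inv(X)$.

\begin{lemma}[Terms and Partial Terms]\label{lem:onevar}
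Let $u:Y=h_{\Delta.A}\to Z=h_\Delta.\yo A$ send $a$ to $w\otimes a$. Then $u^*:\Inv(Z)\to\Inv(Y)$ is an equivalence.
\end{lemma}
\begin{proof}
Let $u_*$ be the internal product along $u$, and let $F\in\Inv(Y)$.

First, the counit $u^*u_*F\to F$ is invertible. Consider its component at a stage $d$ and a term $a$. If $\Id$ exists at $d$, then by Lemma \ref{lem:stages}.3 the fibre of $u$ over $w\otimes a$ is represented by the singleton cover at $a$. The counit is restriction along the section $a$ of this cover, so it is bijective.

If $\Id$ does not exist at $d$, the fibre has just the element $a$ over each $d'\to d$ with $d'$ outside $O$. Over each $d'\to d$ with $d'$ in $O$, the previous case applies. So an element of $F$ at $(d,a)$ extends uniquely to a compatible family on the fibre: by restriction outside $O$, and by the unique extension just found inside $O$.

Second, $u_*F\in\Inv(Z)$. It inverts covers, because continuity with respect to (iv) is preserved by products. Given a weak equivalence $g:d_1\to d_2$ and $z\in Z(d_2)$, we may therefore pull back along a cover and assume that $z$ is total (Lemma \ref{lem:stages}.2). By the first step, the map in question is then a restriction map of $F$ along $g$, so it is bijective.

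Finally, let $G\in\Inv(Z)$. The unit $G\to u_*u^*G$ is bijective at total elements, by the first step and a triangle identity. Both sides invert covers, so it is bijective everywhere.
\end{proof}

\begin{lemma}[Descent]\label{lem:descent}
For each context $\Delta$ there are a local presheaf $j\Delta$ and a map $\eta:h_\Delta\to j\Delta$ such that $\eta^*:\Inv(j\Delta)\to\Inv(h_\Delta)$ is an equivalence. The map $\eta$ is bijective at stages without hypotheses. Moreover:
\begin{enumerate}
\item every map from $h_\Delta$ to a local presheaf factors uniquely through $\eta$;
\item the family $jA=\eta_*\yo A$ lies in $\V(j\Delta)$ and satisfies $\eta^*jA\cong\yo A$;
\item $j(\Delta.A)\cong j\Delta.jA$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first deduce 1 and 2 from the equivalence. If $Z$ is local, the presheaf $(d,x,\Xi)\mapsto Z(d)$ lies in $\Inv(X)$ for every $X$. Morphisms from $\yo I$ to it are the same as maps $X\to Z$. This gives 1.

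The product $\eta_*$ preserves continuity, and also continuity with respect to (iv) alone. As $j\Delta$ is local, $\eta_*$ therefore maps $\Inv(h_\Delta)$ into $\Inv(j\Delta)$. Being right adjoint to an equivalence, it is its inverse. This gives 2.

We construct $j\Delta$ by induction on the length of $\Delta$. The presheaves $h_1$ and $h_o$ are already local. For the step, $j\Delta.jA$ is local by 2. Consider
\[h_{\Delta.A}\xrightarrow{\;u\;}h_\Delta.\yo A\longrightarrow j\Delta.jA,\]
where the second map is a pullback of $\eta$. Both maps are bijective at stages without hypotheses. The first induces an equivalence by Lemma \ref{lem:onevar}.

For the second, let $W\in\Inv(j\Delta)$ be the presheaf $(d,x,\Xi)\mapsto jA(d,x,I)$. A presheaf on the category of elements of $W$ is a presheaf over $W$, and a map over a bijection is bijective exactly when it is so on each fibre. Hence
\[\Inv(j\Delta.jA)\simeq\Inv(j\Delta)/W,\qquad\Inv(h_\Delta.\yo A)\simeq\Inv(h_\Delta)/\eta^*W.\]
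These slices are equivalent by the induction hypothesis. This completes the induction. The argument applies to every $A$, so 3 follows from the uniqueness in 1.
\end{proof}

\begin{theorem}[Embedding in Presheaf Families]\label{thm:emb}
Under the assumptions of section \ref{sec:stages}, $j$ is an embedding $\Lc\to\Fam(\V)$ that preserves every type former wherever it exists.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:descent}.1, $j$ is a functor on contexts. It is full and faithful because
\[\mathrm{Hom}(j\Delta',j\Delta)\cong j\Delta(\Delta';\,)\cong\C(\Delta',\Delta).\]
It preserves $1$ by construction and comprehension by Lemma \ref{lem:descent}.3.

The functor $\eta^*:\V(j\Delta)\to\V(h_\Delta)$ is full and faithful, preserves all pointwise structure, and sends $jA$ to $\yo A$. So $j$ inherits from $\yo$ its action on morphisms, full faithfulness, coherent compatibility with substitution, and preservation of $I,\otimes,\multimap,\top,\with,0,\oplus$.

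For $F\in\V(j\Delta)$, condition (ii) gives
\begin{align*}
\V(j\Delta)(j\Sigma_AB,F)&\cong\V(h_\Delta)(\yo\Sigma_AB,\eta^*F)\\
&\cong\V(h_{\Delta.A})(\yo B,\eta^*F)\cong\V(j(\Delta.A))(jB,F).
\end{align*}
So the canonical morphism $\Sigma_{jA}jB\to j\Sigma_AB$ is invertible. The same calculation applies to $!$, and its dual applies to $\Pi$.

Finally, let $\Gamma=(\Delta,y,y':A)$, let $\delta:\Delta.A\to\Gamma$ be the diagonal, and let $F\in\V(j\Gamma)$. Then
\begin{align*}
\V(j\Gamma)(j\Id(y,y'),F)&\cong F\big((\Gamma;\,),\eta,\Id(y,y')\big)\\
&\cong F\big((\Gamma;\Id(y,y')),\eta,I\big)\\
&\cong F\big((\Delta.A;\,),\eta\delta,I\big)\;\cong\;\V(j(\Delta.A))(I,(j\delta)^*F).
\end{align*}
The second step is (iii). The third holds because $\delta$ is a section of a singleton cover. The composite is restriction along $\delta$ and $\refl$, so $j$ preserves $\Id$.
\end{proof}

\subsection{Passing to a Poset}
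We use the theorem of Butz and Moerdijk \cite{BM}: every Grothendieck topos with enough points receives a connected, locally connected geometric morphism from the sheaves on a topological space. Apply it to presheaves on $\D$, and compose the inverse image with the inclusion of sheaves into presheaves on the poset $P$ of open sets. As in \cite{AR}, this gives a full and faithful functor $\mathsf R$, from presheaves on $\D$ to presheaves on $P$, that preserves finite limits and dependent products.

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Clearly 1 implies 2. In an $\All$-model, (J) reduces to Lemma \ref{lem:based}.2 with target $\Pi_\Theta(\Xi\multimap C)$. An embedding reflects (J), so 2 implies 3.

Suppose that 3 holds, or that $S$ contains $\Sigma$ or $\Pi$. Then (H) holds, and Theorem \ref{thm:emb} gives $j$. Define a small internal symmetric monoidal category $\MM$. Its objects are finite lists of elements of $\coprod_{\Delta,A}j\Delta$, where $(\Delta,A,x)$ stands for $(jA)_x$. Its morphisms are those of $\V$ between the corresponding tensor products.

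Since $j$ preserves the type formers of $S$, these yield internal homs, products and tensor-stable coproducts in $\MM$. Each such universal property says that a certain map is invertible, and this map is built from the hom-objects of $\MM$ by finite limits and dependent products. So the same properties hold in $\mathsf R\MM$.

Apply Lemma \ref{lem:day} to $\mathsf R\MM$, with $\K$ given by these coproduct cocones, to obtain $\V'$. Send $\Delta$ to $\mathsf Rj\Delta$. Send $A$ to the composite of $\mathsf Rj\Delta\to\mathrm{ob}\,\mathsf R\MM$ with $\yo$. The hom-objects between these families are the images under $\mathsf R$ of those between the $jA$. So comprehension is preserved, and the morphism is full and faithful because $\mathsf R$ is. It preserves the type formers of $S$ by Lemma \ref{lem:day}. This proves 1.
\end{proof}

\subsection{Conservativity}\label{sec:cons}
\begin{lemma}[Making Morphisms Strict]\label{lem:strict}
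Let $\pi:\G\to\N$ be a strict morphism of split $S$-models. Let $i:\Syn_S(T)\to\G$ be an $S$-morphism such that $\pi i$ is strict. Then $i$ is isomorphic to a strict $S$-morphism $r$ with $\pi r=\pi i$.
\end{lemma}
\begin{proof}
Form a model $\mathcal P$ as follows. Its contexts are triples $(\Delta,Y,\theta:Y\cong i\Delta)$. Its types over such a context are triples $(A,F,\beta:F\cong\theta^*iA)$. We require $\pi\theta$ and $\pi\beta$ to be identities. Morphisms are those of $\Syn_S(T)$, and they act on second components through $i$ and the isomorphisms.

Define substitution, comprehension and type formers componentwise, with the canonical isomorphisms as third components. These are determined by universal properties. Hence they are strictly stable, and $\pi$ sends them to identities. So $\mathcal P$ is split, and both of its projections are strict.

The projection to $\Syn_S(T)$ is bijective on hom-sets. Every type lifts to every context above its own, by taking $F=\theta^*iA$. By induction along $T$ we can therefore lift each constant to $\mathcal P$, and each equation holds there. Initiality gives a strict section $\Syn_S(T)\to\mathcal P$. Let $r$ be its composite with the projection to $\G$.
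\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, positive part]
Assume condition 1, and put $\Lc=\Syn_S(T)$. Condition 2 follows from Theorem \ref{thm:rep} and Lemma \ref{lem:strict}, with $\N$ the terminal model.

For condition 3, let $\N=\Syn_\All(T)$, and let $\varphi:\Lc\to\N$ be the canonical strict morphism. We combine $\Lc$ and $\N$ into a single model. Its contexts are those of $\Lc$ and those of $\N$, with their own morphisms and fibres. In addition, a morphism from $\Gamma$ in $\N$ to $\Delta$ in $\Lc$ is a morphism $f:\Gamma\to\varphi\Delta$, and it acts by $A\mapsto(\varphi A)\{f\}$. There are no morphisms in the other direction.

Since $\varphi$ is a strict $S$-morphism, this is an $S$-model. It satisfies the assumptions of section \ref{sec:stages}, with $o$ the empty context of $\N$. Let $j$ be its embedding in $\Fam(\V)$ from Theorem \ref{thm:emb}. Then $jo$ is subterminal, and $j$ preserves all nine type formers on $\N$. By induction on $\Delta$ in $\Lc$, the canonical map $\varphi\Delta\to\Delta$ gives $j\varphi\Delta\cong jo\times j\Delta$.

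Define a model $\G$ by gluing.
\begin{itemize}
\item A context is a triple $(X,\Gamma,\xi)$, with $X$ a small presheaf, $\Gamma$ a context of $\N$, and $\xi:j\Gamma\cong jo\times X$.
\item A type over it is a triple $(F,A,\alpha)$, with $F\in\V(X)$, $A\in\N(\Gamma)$, and $\alpha$ an isomorphism from $jA$ to the restriction of $F$ along $\xi$.
\item Morphisms of contexts and of types are morphisms of their first components.
\end{itemize}
A morphism restricts over $jo$, and so determines a unique morphism of second components, because $j$ is full and faithful.

Define comprehension and all type formers componentwise. The required isomorphisms exist because both $j|_\N$ and restriction preserve all this structure. They are strictly stable because they are determined by universal properties. The universal properties in $\G$ are inherited from $\Fam(\V)$. So $\G$ is a split $\All$-model, and the second projection $\pi:\G\to\N$ is strict.

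The assignments $\Delta\mapsto(j\Delta,\varphi\Delta)$ and $A\mapsto(jA,\varphi A)$, with the canonical isomorphisms, define an $S$-embedding $i:\Lc\to\G$ with $\pi i=\varphi$. By Lemma \ref{lem:strict} there is a strict embedding $r$ with $\pi r=\varphi$. It interprets $T$ in $\G$. Initiality of $\N$ gives a strict $s:\N\to\G$ with $s\varphi=r$, and also shows that $\pi s=\id$.

Now $\varphi$ is faithful because $s\varphi=r$ is. Given $t:\varphi A\to\varphi B$, fullness of $r$ gives $st=ru$ for some $u$. Then
\[t=\pi st=\pi ru=\varphi u,\]
so $\varphi$ is full.

Condition 1 was used only to secure (H). If (J) is added as a rule, (H) holds for every $S$. All $\All$-models satisfy (J), and $\mathcal P$ inherits it from the term model. So the same proof gives the last assertion of the theorem.
\end{proof}

\section{Some Countermodels}\label{sec:counter}

\subsection{Identity Types without Quantifiers}
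Let $T_0$ have closed types $A$ and $C$, terms $a,a':A$, a type family $Q(x)$ for $x:A$, and a type family $B(x,q)$ for $x:A,\,q:Q(x)$. Let it have one further constant
\[q':Q(a');\;z:B(a',q')\vdash e:C,\]
and no equations. Consider the sequent
\begin{equation}\label{eq:seq}
q:Q(a);\;p:\Id(a,a'),\,z:B(a,q)\;\vdash\;C.
\end{equation}
With $\Sigma$-types it has a term: form $!q\otimes z$, transport it along $p$ in the family $\Sigma_{q:Q(x)}B(x,q)$, and eliminate using $e$.

\begin{theorem}[Failure of Conservativity]\label{thm:fail}
The sequent \eqref{eq:seq} has no term in the fragment $\All\setminus\{\Sigma,\Pi\}$.
\end{theorem}
\begin{proof}
We build a model whose contexts are maps of sets $\rho:X_1\to X_0$, that is, presheaves on the two-element chain. Write $\im X=\rho(X_1)$. With $\mathrm{Ab}$ the internal category of small abelian groups, put
\[\Lc(X)=\mathrm{Ab}(X)\times\{\text{subsets of }\im X\}.\]
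In the second factor, the morphisms are inclusions, $\otimes$ is intersection, and substitution is inverse image. This factor is a Boolean algebra, so $\multimap,\top,\with,0,\oplus$ exist componentwise.

The comprehension $X.(F,\phi)$ is the subobject of $X.F$ that has the same level $0$, and at level $1$ keeps the pairs $(x,t)$ with $\rho x\in\phi$. Indeed, a map $f:Y\to X$ pulls $\phi$ back to all of $\im Y$ exactly when $\rho f(y)\in\phi$ for all $y\in Y_1$.

Every group has a zero, so the projection $\mathbf p$ maps $\im(X.(F,\phi))$ onto $\phi$. Therefore $\mathbf p^{-1}\psi\subseteq\mathbf p^{-1}\chi$ if and only if $\phi\cap\psi\subseteq\chi$. It follows that $!(F,\phi)=(\coprod_{\mathbf p}\mathbb Z,\phi)$ has the required universal property.

For $\Id$, take $\coprod_{t=t'}\mathbb Z$ in the first factor. In the second, take the set of $(x,t,t')\in\im(X.(F,\phi).(F,\phi))$ with $t=t'$. This set is the image of the diagonal: if $(x,t,t)=\rho(\hat x,\hat t,\hat t')$, then also $(x,t,t)=\rho(\hat x,\hat t,\hat t)$. So (Id) holds in both factors. All these constructions are strictly stable under substitution.

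Interpret $T_0$ as follows. The type $A$ is the presheaf of groups $\mathbb Z/2\to0$, and $a=1$, $a'=0$. The family $Q$ is $\mathbb Z/2$ at level $0$. At level $1$ it is $\mathbb Z/2$ over $a$, with the identity as restriction, and $0$ over $a'$. Both $A$ and $Q$ carry the full subset. Then $\im(1.A.Q)=\{0,1\}$. Put $B=(0,\{1\})$ and $C=(0,\emptyset)$.

Over $q':Q(a')$ the image is $\{0\}$. So $B(a',q')$ carries the empty subset, and $e$ has an interpretation. Over $q:Q(a)$ the image is $\{0,1\}$. There $\Id(a,a')$ carries the full subset, since $a$ and $a'$ agree at level $0$. So a term of \eqref{eq:seq} would give $\{1\}\subseteq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, converse]
If condition 1 fails, then $T_0$ and \eqref{eq:seq} belong to $S\subseteq\All\setminus\{\Sigma,\Pi\}$. The sequent has no term in $S$. It has one in $\Syn_\All(T_0)$, and under every interpretation in a Kripke families model. So conditions 2 and 3 both fail.
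\end{proof}

\begin{remark}\label{rem:set}
The poset in Theorem \ref{thm:main} cannot in general be a single point. In families over $\mathrm{Set}$, each $\Id(t,t')$ is $I$ or $0$. So $\Id(x,x')\oplus(\Id(x,x')\multimap0)$ always has a term over $x,x':A$. It has none in families of sets over the two-element chain, with $A=(\{0,1\}\to\{*\})$. Hence it has none in ILDTT, and families over $\mathrm{Set}$ are incomplete.
\end{remark}

\subsection{Additive Type Formers}
\begin{proof}[Proof of Theorem \ref{thm:add}]
Suppose $S\subseteq\{\multimap,\top,\with,\Pi\}$. Then continuity is vacuous, and $\V$ in Theorem \ref{thm:emb} consists of all presheaves on $\LL$. The constant presheaf with value $Z$ has $Z$ as its object of terms. So every map of small presheaves is isomorphic to a projection, which gives the additive type formers. In particular every context is isomorphic to some $1.F$. Since $\mathrm{Hom}(1.F,1.G)\cong\V(1)(!F,G)$, the base is equivalent to the co-Kleisli category.

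For the converse, let $\Lc$ consist of families of finite-dimensional $\mathbb F_2$-vector spaces over non-empty finite sets, taken skeletally. It is a small $\All$-model. It is contextual, because extending by a family that is $\mathbb F_2$ at one point and zero elsewhere adds one point. Suppose that $j:\Lc\to\G$ is an $S$-embedding, where $\G$ is an $\All$-model with the additive type formers.

Let $s\ne s'$ be the images of the two closed scalars of $\Lc$. The additive identity type gives a closed type $Z=\Id^{\&}(s,s')$ with no terms. If $0\in S$, the zero map gives a term $I\to j0\to Z$. If $\Id\in S$, then $\Id(s,s')$ has a term, the image of the zero vector, and (Id) gives a morphism $\Id(s,s')\to Z$. Both are contradictions.

The three-element set $\mathbf 3$ is an extension of $1$ of length two. So the additive $\Sigma$-type gives a closed type $Z'$ with $1.Z'\cong j\mathbf 3$. Put $H(B)=\G(1)(jB,Z')$, so that $H(\mathbb F_2)=\mathbf 3$. We claim that, if $S$ contains $\oplus$, $!$ or $\Sigma$, restriction to the basis vectors is a bijection
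\[H(\mathbb F_2^n)\to\mathbf 3^n\qquad(n=2,4).\]
For $\oplus$ this is immediate. In the other cases write $\mathbb F_2^n={!A}=\Sigma_AI$, where $A$ has $n$ elements. Then $H(\mathbb F_2^n)\cong\mathrm{Hom}(j(1.A),j\mathbf 3)\cong\mathbf 3^n$, as claimed.

The vector $(1,1)\in\mathbb F_2^2$ now defines a binary operation $+$ on $\mathbf 3$. Choose $k\in H(\mathbb F_2^4)$ whose four coordinates include all of $\mathbf 3$. For $v\in\mathbb F_2^4$, let $k(v)$ be its restriction along $v:\mathbb F_2\to\mathbb F_2^4$. Restricting along $(v,v'):\mathbb F_2^2\to\mathbb F_2^4$ shows that $k(v+v')=k(v)+k(v')$. So $\mathbf 3$ is a homomorphic image of a group of order $16$, which is impossible.
\end{proof}

\section{Conclusions and Future Work}
Families with values in a monoidal category are complete for ILDTT once they are allowed to vary over a poset. One such model captures exactly the terms and equations of a given theory. The type formers can be added conservatively, with a single exception: without $\Sigma$ and $\Pi$, the rule (Id) is too weak, and (J) is the rule that repairs it. Sections \ref{sec:sem} and \ref{sec:counter} together show that these statements extend neither to all fragments, nor to families over $\mathrm{Set}$, nor to the additive type formers in general.

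Two cases are not treated here. Theorem \ref{thm:rep} applies to all small contextual models, but Theorem \ref{thm:main} concerns theories without axioms equating types, since Lemma \ref{lem:strict} uses their absence. We have also kept $I$ and $\otimes$ throughout; removing them would call for multicategories.

\begin{thebibliography}{99}
\bibitem{AdR} J.~Ad\'amek, J.~Rosick\'y. \emph{Locally Presentable and Accessible Categories}. Cambridge University Press, 1994.
\bibitem{AR} S.~Awodey, F.~Rabe. Kripke semantics for Martin-L\"of's extensional type theory. \emph{Log. Methods Comput. Sci.} 7(3:18), 2011.
\bibitem{BH} R.~S.~Barbosa, C.~Heunen. Sheaf representation of monoidal categories. arXiv:2106.08896.
\bibitem{Bro} K.~S.~Brown. Abstract homotopy theory and generalized sheaf cohomology. \emph{Trans. Amer. Math. Soc.} 186, 1973.
\bibitem{BM} C.~Butz, I.~Moerdijk. Topological representation of sheaf cohomology of sites. \emph{Compositio Math.} 118, 1999.
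\bibitem{Day70} B.~Day. On closed categories of functors. \emph{Lecture Notes in Math.} 137, 1970.
\bibitem{Day72} B.~Day. A reflection theorem for closed categories. \emph{J. Pure Appl. Algebra} 2, 1972.
\bibitem{GG} N.~Gambino, R.~Garner. The identity type weak factorisation system. \emph{Theoret. Comput. Sci.} 409, 2008.
\bibitem{Has} M.~Hasegawa. Logical predicates for intuitionistic linear type theories. TLCA 1999.
\bibitem{Hof94} M.~Hofmann. On the interpretation of type theory in locally cartesian closed categories. CSL 1994.
\bibitem{Hof95} M.~Hofmann. \emph{Extensional Concepts in Intensional Type Theory}. PhD thesis, Edinburgh, 1995.
\bibitem{HS} M.~Hofmann, T.~Streicher. Lifting Grothendieck universes. Note, 1997.
\bibitem{KHS} A.~Kaposi, S.~Huber, C.~Sattler. Gluing for type theory. FSCD 2019.
\bibitem{KL} C.~Kapulkin, Y.~Li. Extensional concepts in intensional type theory, revisited. arXiv:2310.05706.
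\bibitem{Laf} Y.~Lafont. \emph{Logiques, cat\'egories et machines}. PhD thesis, Paris 7, 1988.
\bibitem{Lun} M.~Lundfall. A diagram model of linear dependent type theory. arXiv:1806.09593.
\bibitem{Shu} M.~Shulman. $*$-Autonomous envelopes and conservativity. arXiv:2004.08487.
\bibitem{SW} S.~Speight, N.~van der Weide. Impredicativity in linear dependent type theory. arXiv:2602.08846.
\bibitem{Ste} J.~Sterling. \emph{First Steps in Synthetic Tait Computability}. PhD thesis, Carnegie Mellon University, 2021.
\bibitem{V14} M.~V\'ak\'ar. Syntax and semantics of linear dependent types. arXiv:1405.0033.
\bibitem{V15} M.~V\'ak\'ar. A categorical semantics for linear logical frameworks. FoSSaCS 2015. arXiv:1501.05016.
\bibitem{V17} M.~V\'ak\'ar. \emph{In Search of Effectful Dependent Types}. DPhil thesis, Oxford, 2017. arXiv:1706.07997.
\end{thebibliography}
\end{document}
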